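\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\sym}{Sym}

\title[Box spline interpolation via least terms]{Box spline interpolation in zonotopes via least terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenz proved the following conjecture of Holtz and Ron: for a totally unimodular list $X$, arbitrary data at the interior lattice points of the zonotope $Z(X)$ are interpolated by $p(D)B_X$ for exactly one polynomial $p$ in the internal $\Pcal$-space, where $B_X$ is the box spline. We give a short, self-contained proof. Its key step is that the exponential sum formed from the lattice values of $p(D)B_X$ has the same lowest-order term as $p$. The interpolation problem is therefore triangular and can be solved one degree at a time.
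\end{abstract}

\maketitle

\section{Introduction}

Newton's method for polynomial interpolation on the line builds the interpolant one degree at a time. In several variables, de Boor and Ron \cite{BR} obtained a graded space of interpolants for a finite set from the lowest-order terms of the exponential sums with frequencies in that set. We use these \emph{least terms} to treat a problem in which the interpolants are derivatives of a box spline.

\medskip

Our notation follows \cite{Lenz}. Let $\Lambda\cong\Z^d$ be a lattice in $U\cong\R^d$, where $d\ge1$, and normalise Lebesgue measure so that $\Lambda$ has covolume one. Fix a list $X=(x_1,\ldots,x_N)$ of lattice vectors spanning $U$. Repeated vectors and zero vectors are allowed. The list is \emph{totally unimodular} if each basis of $U$ contained in it generates $\Lambda$.

The image of the cube $[0,1]^N$ under $\lambda\mapsto\sum_i\lambda_ix_i$ is the \emph{zonotope} $Z(X)$. The image of the uniform probability measure on the cube is the \emph{box spline} $B_X$, which we identify with its density. We write $\Zcal_-(X)$ for the set of points of $\Lambda$ in the interior of $Z(X)$.

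We regard $\sym(U)\cong\R[s_1,\ldots,s_d]$ as the ring of polynomial functions on the dual space $U^*$. For $u\in U$ let $p_u$ be the linear function $\xi\mapsto\xi(u)$, and for a list $W$ let $p_W:=\prod_{w\in W}p_w$. The \emph{central $\Pcal$-space} of a sublist $Y\subseteq X$ and the \emph{internal $\Pcal$-space} of $X$ are
\begin{align}
 \Pcal(Y)&:=\spa\{p_W : W\subseteq Y,\ Y\setminus W\text{ spans }U\},\\
 \Pcal_-(X)&:=\bigcap_{x\in X}\Pcal(X\setminus x).
\end{align}
Both are graded subspaces of $\Pcal(X)$. If $Y$ does not span $U$, then $\Pcal(Y)=0$. In particular $\Pcal_-(X)=0$ if $X$ has a coloop, as in \cite[Section~6]{Lenz}.

A polynomial $p$ gives a differential operator $p(D)$ on $U$, with $p_u(D)=D_u$ the derivative in direction $u$. We apply these operators in the sense of distributions. The first statement allows us to evaluate the result at lattice points.

\begin{Proposition}\label{Prop:Lipschitz}
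If $p\in\Pcal_-(X)$, then $p(D)B_X$ is a Lipschitz function that vanishes outside the interior of $Z(X)$.
\end{Proposition}

Our aim is a simple proof of the following theorem of Lenz \cite{Lenz}, which settled a conjecture of Holtz and Ron \cite[Conjecture~1.8]{HR}.

\begin{Theorem}[Main Theorem]\label{Thm:Main}
Suppose that $X$ is totally unimodular. For every $f:\Zcal_-(X)\to\R$ there is exactly one $p\in\Pcal_-(X)$ such that
\[
 p(D)B_X(z)=f(z)\qquad\text{for all }z\in\Zcal_-(X).
\]
\end{Theorem}

We encode $f$ by the exponential sum $\sum_zf(z)e^{-p_z}$. If $f$ consists of the values of $p(D)B_X$, then this sum has the same least term as $p$ (Lemma~\ref{Lemma:Sampling}). This gives uniqueness. For arbitrary $f\neq0$ the least term lies in $\Pcal_-(X)$ (Lemma~\ref{Lemma:Internal}), so it can be cancelled by subtracting a derivative of $B_X$. Repeating this step gives existence.

\begin{Remark}
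The proof in \cite{Lenz} derives continuity from the wall-crossing formula of \cite{DPV} and then applies the five lemma to two deletion-contraction sequences. This requires a separate proof in dimension one, a contraction formula for box splines, the Tutte polynomial count of $\Zcal_-(X)$, and the exactness of
\[
 0\to\Pcal_-(X\setminus x)\to\Pcal_-(X)\to\Pcal_-(X/x)\to0.
\]
Exactness is quoted from earlier work, and on the right it is a delicate matter; see the discussion in \cite[Section~1]{CL}. In a sequel \cite{LenzTodd}, Lenz expressed the interpolant through Todd operators, using dual bases of $\Pcal(X)$ and the Dahmen--Micchelli space.

None of these tools is needed here. Nor do we assume the formula $\dim\Pcal_-(X)=\abs{\Zcal_-(X)}$ of \cite{HR}, which follows from the proof.
\end{Remark}

\begin{Remark}
Two of our three lemmas are known, and we include full proofs of them. Lemma~\ref{Lemma:Degrees} is due to de Boor, Dyn and Ron \cite{BDR}, and we prove it by the induction that is customary for power ideals (cf.\ \cite{AP}). Lemma~\ref{Lemma:Internal} is one inclusion in Holtz and Ron's description of $\Pcal_-(X)$ as the space of least terms attached to $\Zcal_-(X)$. Its proof by parallel hyperplanes is also known; see \cite{HR} and \cite[Proposition~3.22]{CP}.

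To our knowledge, the new points are the proof of Proposition~\ref{Prop:Lipschitz} and the reduction of the Main Theorem to Lemma~\ref{Lemma:Internal} by means of Lemma~\ref{Lemma:Sampling}. Lemma~\ref{Lemma:Sampling} is a dual counterpart of the classical fact that semi-discrete convolution with $B_X$ preserves the leading terms of Dahmen--Micchelli polynomials (see \cite{BHR,Vergne}).
\end{Remark}

\subsection*{Organisation of the article}
Section~\ref{Sec:Splines} contains two standard identities for box splines and the proof of Proposition~\ref{Prop:Lipschitz}. The least term of a sampled derivative is computed in Section~\ref{Sec:Least}. Section~\ref{Sec:DelCon} gives a membership test for central $\Pcal$-spaces, and Section~\ref{Sec:Interior} completes the proof. Total unimodularity enters only in Lemma~\ref{Lemma:Internal}, so continuity and uniqueness hold for every spanning list of lattice vectors.

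\section{Splines and smoothness}\label{Sec:Splines}

This section recalls the two facts about box splines that we need (cf.\ \cite[Chapter~I]{BHR}) and deduces Proposition~\ref{Prop:Lipschitz}.

Put $\nabla_xg:=g-g(\cdot-x)$ and $\nabla_W:=\prod_{w\in W}\nabla_w$. For a sublist $Y\subseteq X$, the measure $B_Y$ is the convolution of the measures $B_{(y)}$, $y\in Y$. The fundamental theorem of calculus gives $D_yB_{(y)}=\delta_0-\delta_y$. Hence
\begin{equation}\label{eq:Diff}
 p_W(D)B_Y=\nabla_WB_{Y\setminus W}\qquad\text{for }W\subseteq Y.
\end{equation}

If $Y$ spans $U$, then $B_Y$ is a bounded function and
\begin{equation}\label{eq:Unity}
 \sum_{z\in\Lambda}B_Y(u+z)=1\qquad\text{for almost every }u\in U.
\end{equation}
Indeed, choose a basis $C\subseteq Y$. Then $B_C$ is the indicator function of $Z(C)$ divided by $\abs{\det C}$, and the lattice translates of $Z(C)$ cover almost every point $\abs{\det C}$ times. So both claims hold for $B_C$. They pass to $B_Y=B_C*B_{Y\setminus C}$, which is an average of translates of $B_C$.

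\begin{proof}[Proof of Proposition~\ref{Prop:Lipschitz}]
Let $g:=p(D)B_X$ and $x\in X$. Since $p\in\Pcal(X\setminus x)$, formula \eqref{eq:Diff} expresses
\[
 D_xg=\nabla_x\,p(D)B_{X\setminus x}
\]
as a linear combination of translates of box splines of spanning lists. Thus $D_xg$ is a bounded function. As $X$ spans $U$, the distribution $g$ has bounded gradient, so it is a Lipschitz function. It vanishes outside $Z(X)$, and by continuity also on the boundary.
\end{proof}

\section{Least terms}\label{Sec:Least}

Here we show that sampling $p(D)B_X$ on the lattice preserves the least term of $p$.

Let $\Xi(X)$ be the space of real functions on $\Lambda$ that vanish outside $\Zcal_-(X)$. By Proposition~\ref{Prop:Lipschitz} there is a linear map
\[
 \gamma:\Pcal_-(X)\to\Xi(X),\qquad p\mapsto \bigl(p(D)B_X\bigr)\big|_\Lambda .
\]
The Main Theorem says that $\gamma$ is bijective. For $f\in\Xi(X)$ put
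\[
 E(f):=\sum_{z\in\Lambda}f(z)\,e^{-p_z}.
\]
This is an analytic function on $U^*$, which we identify with its Taylor series at $0$. Distinct exponentials are linearly independent, so $E(f)\neq0$ whenever $f\neq0$. The \emph{least term} of a non-zero power series is its non-zero homogeneous component of lowest degree.

\begin{Lemma}\label{Lemma:Sampling}
If $p\in\Pcal_-(X)$ is homogeneous of degree $k$, then
\[
 E(\gamma(p))=p+(\text{terms of degree}>k).
\]
\end{Lemma}

\begin{proof}
Since $p\in\Pcal(X)$, we can write $p=\sum_Wc_Wp_W$, where each $W$ has $k$ elements and $X\setminus W$ spans $U$. By \eqref{eq:Diff}, the continuous function $g:=p(D)B_X$ equals $\sum_Wc_W\nabla_WB_{X\setminus W}$ almost everywhere. Applying $\nabla_w$ to the coefficients of an exponential sum multiplies the sum by $1-e^{-p_w}$. Hence, for almost every $u\in U$,
\begin{equation}\label{eq:Key}
 \sum_{z\in\Lambda}g(u+z)\,e^{-p_z}
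 =\sum_Wc_W\Bigl(\prod_{w\in W}(1-e^{-p_w})\Bigr)
   \Bigl(\sum_{z\in\Lambda}B_{X\setminus W}(u+z)\,e^{-p_z}\Bigr).
\end{equation}
The first bracket is $p_W$ plus terms of degree $>k$. The second has constant term $1$ by \eqref{eq:Unity}. So, for almost every $u$, the left-hand side is $p$ plus terms of degree $>k$. Its Taylor coefficients are continuous in $u$, because $g$ is continuous and compactly supported. The same therefore holds for $u=0$.
\end{proof}

\section{Deletion and contraction}\label{Sec:DelCon}

This section describes the central $\Pcal$-spaces by degree bounds. It involves neither splines nor the lattice.

A \emph{normal} of $X$ is a non-zero $\eta\in U^*$ whose kernel is spanned by a sublist of $X$. Let $m_Y(\eta)$ be the number of entries $y$ of the list $Y$ with $\eta(y)\ne0$. For $p\in\sym(U)$, let $\deg_\eta p$ be the degree in $t$ of the polynomial $p(\xi+t\eta)$ in the variables $(\xi,t)$, with $\deg_\eta0=-\infty$. This degree is additive on products, and $\deg_\eta p<m$ if and only if $D_\eta^{m}p=0$.

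\begin{Lemma}[\cite{BDR}]\label{Lemma:Degrees}
Let $Y\subseteq X$ and $p\in\sym(U)$. Then $p\in\Pcal(Y)$ if and only if
\begin{equation}\label{eq:Bounds}
 \deg_\eta p<m_Y(\eta)\qquad\text{for every normal $\eta$ of $X$.}
\end{equation}
\end{Lemma}

\begin{proof}
If $Y\setminus W$ spans $U$, then $\deg_\eta p_W\le m_W(\eta)<m_Y(\eta)$. So \eqref{eq:Bounds} is necessary.

We prove sufficiency by induction on $\abs Y$, for all $U$ and $X$ at once. We allow $U=0$, in which case $\Pcal(Y)=\R=\sym(U)$. If $Y$ does not span $U$, then some normal of $X$ vanishes on $Y$, and \eqref{eq:Bounds} forces $p=0$.

In the remaining case choose $0\ne y\in Y$. Let $X/y$ and $Y/y$ be the images of $X\setminus y$ and $Y\setminus y$ in $U/\R y$. Let $\bar p\in\sym(U/\R y)$ be the restriction of $p$ to the hyperplane $\{p_y=0\}=(U/\R y)^*$. Every normal $\eta$ of $X/y$ is a normal of $X$ that vanishes at $y$, so
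\[
 \deg_\eta\bar p\le\deg_\eta p<m_Y(\eta)=m_{Y/y}(\eta).
\]
By induction, $\bar p\in\Pcal(Y/y)$. Each generator of $\Pcal(Y/y)$ is the restriction of a generator $p_W$ of $\Pcal(Y)$ with $W\subseteq Y\setminus y$. Subtracting an element of $\Pcal(Y)$ from $p$ preserves \eqref{eq:Bounds}, so we may assume that $\bar p=0$, that is, $p=p_yq$.

As $\deg_\eta p_y=m_Y(\eta)-m_{Y\setminus y}(\eta)$, we get $\deg_\eta q<m_{Y\setminus y}(\eta)$ for every normal $\eta$ of $X$. By induction, $q\in\Pcal(Y\setminus y)$, and hence $p=p_yq\in\Pcal(Y)$.
\end{proof}

\section{Interior lattice points}\label{Sec:Interior}

It remains to see that interior lattice points only produce least terms in the internal space. The Main Theorem then follows.

\begin{Lemma}[\cite{HR}]\label{Lemma:Internal}
Let $X$ be totally unimodular and $0\ne f\in\Xi(X)$. Then the least term $q$ of $E(f)$ lies in $\Pcal_-(X)$.
\end{Lemma}

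\begin{proof}
Let $\eta$ be a normal of $X$, scaled so that $\eta(\Lambda)=\Z$, and let $m:=m_X(\eta)$. Choose a basis of $\ker\eta$ from $X$. Any $x\in X$ with $\eta(x)\ne0$ completes it to a basis of $U$, hence of $\Lambda$, so $\eta(x)=\pm1$. Therefore $\eta(Z(X))=[a,a+m]$ for some integer $a$, and $\eta$ maps $\Zcal_-(X)$ into $\{a+1,\ldots,a+m-1\}$. Since $D_\eta e^{-p_z}=-\eta(z)e^{-p_z}$, it follows that
\[
 \prod_{j=1}^{m-1}(D_\eta+a+j)\,E(f)=0.
\]
The component of degree $\deg q-(m-1)$ of the left-hand side is $D_\eta^{m-1}q$, which must therefore vanish. Thus
\[
 \deg_\eta q<m-1\le m_{X\setminus x}(\eta)\qquad\text{for every }x\in X.
\]
As $\eta$ was arbitrary, Lemma~\ref{Lemma:Degrees} gives $q\in\Pcal(X\setminus x)$ for every $x\in X$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
\emph{Uniqueness:} Let $0\ne p\in\Pcal_-(X)$. Lemma~\ref{Lemma:Sampling}, applied to the homogeneous components of $p$, shows that $E(\gamma(p))$ is non-zero and has the same least term as $p$. So $\gamma$ is injective.

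\emph{Existence:} Let $0\ne f\in\Xi(X)$ and let $q$ be the least term of $E(f)$. By Lemma~\ref{Lemma:Internal}, $q\in\Pcal_-(X)$, so we can form $f':=f-\gamma(q)\in\Xi(X)$. By Lemma~\ref{Lemma:Sampling}, either $f'=0$ or the least term of $E(f')$ has larger degree than $q$. In the second case, repeat the step with $f'$. All least terms that occur lie in $\Pcal_-(X)$ and so have degree at most $N$. The process therefore reaches $0$, and $f=\gamma(p)$, where $p$ is the sum of these least terms.
\end{proof}

\begin{Example}
Let $X=(1,1,1,1)$. Then $\Zcal_-(X)=\{1,2,3\}$ and $\Pcal_-(X)=\spa\{1,s,s^2\}$, and we have $\gamma(1)=\frac16(1,4,1)$ and $\gamma(s^2)=(1,-2,1)$. Take $f=(0,1,0)$. The least term of $E(f)=e^{-2s}$ is $1$. Next, $E(f-\gamma(1))=-\frac16e^{-s}(1-e^{-s})^2$ has least term $-\frac16s^2$, and subtracting $\gamma(-\frac16s^2)$ leaves $0$. So $p=1-\frac16s^2$, in agreement with the Todd operator formula of \cite{LenzTodd}.
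\end{Example}

\end{document}
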